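\documentclass[reqno]{amsart}
\usepackage{amssymb, amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\McN}{\mathscr M}
\newcommand{\Zed}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\maxspec}{MaxSpec}

\title[$\Zed$-retracts and projective unital $\ell$-groups]
{Retracts of arbitrary rational polyhedra and projective
lattice-ordered abelian groups with order unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A {\it $\Zed$-map} is a piecewise linear map with integer coefficients.
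Finitely generated projective unital $\ell$-groups are dual to the
retracts of cubes by $\Zed$-maps. These retracts were described by
Cabrer, who completed earlier work of Cabrer and Mundici. We replace the
cube by an arbitrary rational polyhedron. A continuous map between
rational polyhedra is a uniform limit of $\Zed$-maps iff it decreases
denominators, and every extension problem for $\Zed$-maps reduces to an
explicit topological one. We then drop finite generation: direct limits
of free unital $\ell$-groups are characterized by three spectral
conditions, and the projectives are those among them that are retracts of
coproducts of finitely presented objects. No spectral condition can
replace this last requirement. Finally, we determine the type of every
unification problem in \L ukasiewicz logic.
\end{abstract}

\maketitle

\section{Introduction: from cubes to arbitrary rational polyhedra}

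A {\it unital $\ell$-group} is a lattice-ordered abelian group $G$ with a
distinguished order unit $u$. These groups arise as $K_0$-groups of AF
$C^*$-algebras, and their category is equivalent to the variety of
MV-algebras, the algebras of \L ukasiewicz logic \cite{mun86}.
{\it Homomorphisms} will always preserve addition, the lattice operations
and the unit. One calls $G$ {\it projective} if every homomorphism from
$G$ into a quotient of a unital $\ell$-group $H$ lifts to $H$.

A {\it rational polyhedron} $P\subseteq\R^n$ is a finite union of closed
simplexes with rational vertices. A map $P\to\R^m$ is a {\it $\Zed$-map}
if it agrees, on each simplex of some triangulation of $P$, with a linear
(in the affine sense) map with integer coefficients. The real-valued
$\Zed$-maps on $P$ form a unital $\ell$-group $\McN(P)$ with unit $1$. We
write $\McN_n=\McN([0,1]^n)$.

\begin{proposition}[{\cite[\S 3]{mun11}, \cite{marspa}, \cite[\S2]{cab15}}]
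\label{prop:duality}
The functor $\McN$ is a duality between rational polyhedra with
$\Zed$-maps and finitely presented unital $\ell$-groups. Every finitely
presented unital $\ell$-group is isomorphic to $\McN(P)$ for some
rational polyhedron $P$ contained in a cube $[0,1]^n$.
\end{proposition}

Given rational polyhedra $P\subseteq Q$, we say that $P$ is a
{\it $\Zed$-retract} of $Q$ if some $\Zed$-map $Q\to P$ fixes $P$
pointwise. Thus the finitely generated projectives are dual to the
$\Zed$-retracts of cubes. The following description of these polyhedra is
known; strong regularity is recalled in Section~\ref{sec:index}.

\begin{theorem}[\cite{cabmun,cab14}]\label{thm:known}
A rational polyhedron $P\subseteq[0,1]^n$ is a $\Zed$-retract of
$[0,1]^n$ iff it is contractible, contains an integer point, and is
strongly regular.
\end{theorem}

Cabrer and Mundici \cite{cabmun} proved that these conditions are
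necessary, and that they are sufficient when $P$ has a collapsible
triangulation. Cabrer \cite{cab14} proved sufficiency in general, by a
reduction to the collapsible case. By contrast, for $\ell$-groups without
unit, Baker \cite{bak} and Beynon \cite{bey} had shown that every
finitely presented object is projective.

Theorem~\ref{thm:known} has two limitations: the ambient polyhedron is a
cube, and the corresponding groups are finitely generated. This paper
deals with both.

Let $\den(x)$ be the least common denominator of the coordinates of a
rational point $x$. As in \cite{ams}, a map $\gamma$ {\it decreases
denominators} if, for every rational point $x$ of its domain, $\gamma(x)$
is rational and $\den(\gamma(x))$ divides $\den(x)$. We prove that for
{\it any} rational polyhedra $P\subseteq Q$,
\begin{quote}
{\it $P$ is a $\Zed$-retract of $Q$ iff it is a retract of $Q$ by a
continuous map that decreases denominators.}
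\end{quote}
This happens iff there is a continuous retraction sending each simplex of
a fixed triangulation of $Q$ into an explicitly given subcomplex of $P$,
and finitely many points into suitable components of these subcomplexes
(Corollary~\ref{cor:retract}). Both statements are cases of
Theorems~\ref{thm:approx} and~\ref{thm:extension}, which settle the
approximation and extension problems for $\Zed$-maps with no hypothesis
on source or target. The proofs use neither Theorem~\ref{thm:known}, nor
collapses, nor the weak Oda conjecture. So they also give a new proof of
Theorem~\ref{thm:known}.

In Section~\ref{sec:projective} we consider unital $\ell$-groups of
arbitrary cardinality. Theorem~\ref{thm:flat} describes the direct limits
of the $\McN_n$ by three spectral conditions, and
Theorem~\ref{thm:projective} characterizes all projectives. The latter
result involves one further condition, which takes the place of finite
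presentability and is not spectral. Theorem~\ref{thm:nonspectral} shows
that such a condition is unavoidable.

Marra and Spada \cite{marspa} exhibited a unification problem of nullary
type in \L ukasiewicz logic; see also \cite{abbspa}. In
Section~\ref{sec:unification} we find the type of every problem.

Background can be found in \cite{bkw} for $\ell$-groups, in \cite{mun11}
for rational polyhedra, and in \cite{hat} for algebraic topology.

\section{Regular triangulations, Schauder hats and indices}
\label{sec:index}

Simplexes are nonempty, polyhedra may be empty, and $\|\cdot\|$ is the
maximum norm. A rational simplex $\conv(v_0,\ldots,v_k)\subseteq\R^n$ is
{\it regular} if the vectors $\den(v_i)(v_i,1)$ belong to a basis of
$\Zed^{n+1}$. A triangulation is {\it regular} if all its simplexes are.
We collect some standard facts.

\begin{proposition}[{\cite[\S\S2--3]{mun11}, \cite[\S2]{cab15}}]
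\label{prop:standard}
Let $Q$ be a rational polyhedron.
\begin{itemize}
\item[(a)] Given finitely many rational polyhedra in $Q$ and $\Zed$-maps
defined on them, $Q$ has regular triangulations of arbitrarily small mesh
in which each of these polyhedra is a union of simplexes, and each map is
linear on the simplexes in its domain.
\item[(b)] Suppose each vertex $v$ of a regular triangulation of $Q$ is
assigned a point of $\den(v)^{-1}\Zed^m$. Then the extension of this
assignment that is linear on each simplex is a $\Zed$-map.
\item[(c)] $\Zed$-maps decrease denominators, and inverse images of
rational polyhedra under $\Zed$-maps are rational polyhedra.
\item[(d)] For every rational polyhedron $A\subseteq Q$, the restriction
$\McN(Q)\to\McN(A)$ is onto, and $A$ is the zeroset of some
$0\leq z\in\McN(Q)$.
\item[(e)] If $f,g\in\McN(Q)$ and $f$ vanishes wherever $g$ does, then
$|f|\leq K|g|$ for some integer $K\geq 1$.
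\end{itemize}
\end{proposition}

Let $v_1,\ldots,v_r$ be the vertices of a regular triangulation $\Delta$
of $P$. The {\it Schauder hat} $h_i\in\McN(P)$ is linear on each simplex
of $\Delta$, equals $1/\den(v_i)$ at $v_i$, and vanishes at all other
vertices. The numbers $\den(v_i)h_i(x)$ are the barycentric coordinates
of $x$, so that
\begin{equation}\label{eq:hats}
\sum_i\den(v_i)h_i(x)=1,\qquad \sum_i h_i(x)\den(v_i)v_i=x.
\end{equation}

\begin{definition}
The {\it index} $\ind(S)$ of a rational simplex $S$ is the greatest
common divisor of the denominators of its rational points. For a rational
polyhedron $P$ and an integer $d\geq1$, we let $P^{[d]}$ be the union of
all rational simplexes $S\subseteq P$ whose index divides $d$.
\end{definition}

Multiplying the first identity of \eqref{eq:hats} by $\den(x)$, we see
that the index of a regular simplex is the greatest common divisor of the
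denominators of its vertices. Thus $P$ is {\it strongly regular} in the
sense of \cite{cabmun} iff the maximal simplexes of a regular
triangulation of $P$ have index $1$.

\begin{lemma}\label{lem:index}
Let $S\subseteq\R^n$ be a rational simplex, and let $l\geq 1$ range over
the integers.
\begin{itemize}
\item[(i)] The affine hull $\aff(S)$ meets $l^{-1}\Zed^n$ iff $\ind(S)$
divides $l$. In particular, if $T$ is a rational simplex with
$\aff(S)\subseteq\aff(T)$, then $\ind(T)$ divides $\ind(S)$.
\item[(ii)] Given $\epsilon>0$, for all large multiples $l$ of $\ind(S)$
every point of $S$ is within $\epsilon$ of a point of
$S\cap l^{-1}\Zed^n$.
\end{itemize}
\end{lemma}

\begin{proof}
The last coordinates of the integer vectors in the linear span of
$S\times\{1\}$ form a group $d\Zed$ with $d\geq1$. Then $\aff(S)$ meets
$l^{-1}\Zed^n$ iff $d$ divides $l$. In this case the intersection is a
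translate of $l^{-1}\Lambda$, where $\Lambda$ is the lattice of integer
vectors parallel to $\aff(S)$, which has rank $\dim S$. Since $S$ is
compact and is the closure of its relative interior, (i) and (ii) hold
with $d$ in place of $\ind(S)$. The first of these statements shows that
$d$ divides $\ind(S)$. The second shows that $\ind(S)$ divides all large
multiples of $d$. Hence $d=\ind(S)$.
\end{proof}

\begin{lemma}\label{lem:layers}
Let $\Delta$ be a rational triangulation of $P$.
\begin{itemize}
\item[(i)] $P^{[d]}$ is the union of the simplexes of $\Delta$ whose
index divides $d$. Hence $P^{[d]}$ is a rational polyhedron, and
$P=P^{[d]}$ iff the index of every maximal simplex of $\Delta$ divides
$d$. In particular, $P$ is strongly regular iff $P=P^{[1]}$.
\item[(ii)] If $S$ is a rational simplex and $\gamma\colon S\to P$ is
continuous and decreases denominators, then
$\gamma(S)\subseteq P^{[\ind(S)]}$.
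\end{itemize}
\end{lemma}

\begin{proof}
(i) A rational simplex $S\subseteq P$ is covered by those $T\in\Delta$
for which $\dim(S\cap T)=\dim S$. For such $T$ we have
$\aff(S)\subseteq\aff(T)$, so $\ind(T)$ divides $\ind(S)$. This gives the
first statement, and the others follow.

(ii) Put $d=\ind(S)$. Let $p$ be a prime exceeding the index of every
simplex of $\Delta$, and let $x\in S$ be a rational point whose
denominator divides $dp$. If $\gamma(x)\in T\in\Delta$, then $\ind(T)$
divides $dp$, hence divides $d$. So $\gamma(x)\in P^{[d]}$. By
Lemma~\ref{lem:index}(ii), as $p$ varies these points $x$ are dense in
$S$. Since $P^{[d]}$ is closed, we are done.
\end{proof}

\section{$\Zed$-retracts of neighborhoods}

We write $f^+=f\vee0$ and $f^-=(-f)\vee 0$. The arithmetic of this paper
rests on the fact that, modulo $N$, a function can be cut into disjoint
pieces subordinate to any given cover.

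\begin{lemma}\label{lem:cut}
Let $N\geq1$ be an integer and let $f,c_1,\ldots,c_s\in\McN(Q)$. Suppose
all $c_j\geq0$, and $f$ vanishes on the common zeroset of the $c_j$. Then
there are $f_1,\ldots,f_s\geq 0$ in $\McN(Q)$ such that
\begin{itemize}
\item[(i)] $f_j$ vanishes wherever $c_j$ does;
\item[(ii)] $f_i\wedge f_j=0$ for $i\neq j$;
\item[(iii)] $f-\sum_jf_j\in N\McN(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on $s$. If $s=0$ then $f=0$. Otherwise put
$c=c_2+\cdots+c_s$, choose $K$ with $|f|\leq K(c_1+c)$, and let
$$g=f+KN(c_1-c).$$
Then $g\leq0$ wherever $c_1=0$, and $g\geq0$ wherever $c=0$. So $f_1=g^+$
satisfies (i), and $-g^-$ vanishes on the common zeroset of
$c_2\wedge g^-,\ldots,c_s\wedge g^-$. Applied to these functions, the
induction hypothesis yields $f_2,\ldots,f_s$. They vanish wherever $g^-$
does, and hence are disjoint from $f_1$. Finally,
$f\equiv g^+-g^-\equiv\sum_jf_j$ modulo $N\McN(Q)$.
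\end{proof}

\begin{theorem}\label{thm:nbhd}
Let $\emptyset\neq P\subseteq Q$ be rational polyhedra. Suppose that
$P=P^{[d]}$, and that $d$ divides the denominator of every rational point
of $Q$. Then $P$ is a $\Zed$-retract of a rational polyhedron
$U\subseteq Q$ which is a neighborhood of $P$ in $Q$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:standard}(b), the constant $1/d$ belongs to
$\McN(Q)$. Let $\Delta$ be a regular triangulation of $P$ with vertices
$v_1,\ldots,v_r$ and hats $h_1,\ldots,h_r$. Write $\den(v_i)=dm_i$ and
$N=m_1\cdots m_r$. Call $I\subseteq\{1,\ldots,r\}$ a {\it face} if $I$ is
empty or $\{v_i\mid i\in I\}$ is the vertex set of a simplex of $\Delta$.
By Lemma~\ref{lem:layers}(i),
\begin{equation}\label{eq:gcd}
\gcd\{m_i\mid i\in J\}=1\quad\text{for every maximal face }J.
\end{equation}
It suffices to find $U$ and functions $0\leq q_i\in\McN(U)$ such that
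\begin{itemize}
\item[(a)] $q_i=h_i$ on $P$;
\item[(b)] $\{i\mid q_i(x)>0\}$ is a face, for every $x\in U$;
\item[(c)] $\sum_im_iq_i=1/d$.
\end{itemize}
Indeed, $x\mapsto\sum_iq_i(x)\den(v_i)v_i$ is then a $\Zed$-map. It takes
values in $P$ by (b) and (c), and it fixes $P$ by (a) and
\eqref{eq:hats}.

\smallskip
\noindent{\it Step 1: Conditions (a) and (b).}
We use a truncation of the kind familiar from the Baker--Beynon theorem.
Extend each $h_i$ to a function $0\leq a_i\in\McN(Q)$, and let
$0\leq z\in\McN(Q)$ have zeroset $P$. If $I$ is not a face, then
$\bigwedge_{i\in I}a_i$ vanishes on $P$. So there is an integer $K\geq1$
with $\bigwedge_{i\in I}a_i\leq(K-1)z$ for all such $I$. It follows that
$$I(x)=\{i\mid a_i(x)\geq Kz(x)\}$$
is a face for each $x\in Q\setminus P$. Hence the functions
$b_i=(a_i-Kz)^+$ satisfy (a) and (b) on all of $Q$. For each maximal face
$J$ put
$$c_J=z\wedge\bigwedge_{i\notin J}(Kz-a_i)^+.$$
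Then $c_J(x)>0$ iff $x\notin P$ and $I(x)\subseteq J$. So the common
zeroset of the $c_J$ is $P$, and
\begin{equation}\label{eq:support}
c_J(x)>0\quad\text{implies}\quad b_i(x)=0\text{ for all }i\notin J.
\end{equation}

\noindent{\it Step 2: Condition (c) modulo $N$.}
By \eqref{eq:hats}, the function $f=1/d-\sum_im_ib_i$ vanishes on $P$.
Apply Lemma~\ref{lem:cut} to $f$ and the $c_J$, obtaining functions
$f_J$. By \eqref{eq:gcd} there are integers $k_{J,i}\geq0$ with
$\sum_{i\in J}k_{J,i}m_i\equiv1\pmod N$. Let
$$p_i=b_i+\sum_{J\ni i}k_{J,i}f_J\geq 0.$$
The $p_i$ satisfy (a), because each $f_J$ vanishes on $P$. They also
satisfy (b). This is clear at a point where all $f_J$ vanish. At any
other point exactly one $f_J$ is nonzero, and then $p_i$ vanishes there
for all $i\notin J$, by \eqref{eq:support}. Moreover,
$$\frac1d-\sum_im_ip_i=f-\sum_J\Big(\sum_{i\in J}k_{J,i}m_i\Big)f_J=Ne$$
for some $e\in\McN(Q)$, which necessarily vanishes on $P$.

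\smallskip
\noindent{\it Step 3: Condition (c).}
Let $M=3\sum_i\den(v_i)$. By \eqref{eq:hats}, $\max_iMp_i\geq3$ on $P$.
Hence the rational polyhedron
$$U=\{x\in Q\mid \max_iMp_i(x)\geq2\ \text{ and }\ MN|e(x)|\leq1\}$$
is a neighborhood of $P$ in $Q$. On $U$, the functions $t_i=(Mp_i-1)^+$
satisfy $\sum_it_i\geq1\geq|e|$. By the Riesz decomposition property of
$\McN(U)$ we can write $e^+=\sum_ie_i'$ and $e^-=\sum_ie_i''$, with
$0\leq e_i',e_i''\leq t_i$. Put $e_i=e_i'-e_i''$, so that $\sum_ie_i=e$
and $|e_i|\leq|e|$. Define
$$q_i=p_i+\frac N{m_i}\,e_i\in\McN(U).$$
Then (a) and (c) hold. If $e_i(x)\neq0$ then $t_i(x)>0$, whence
$$p_i(x)>\frac1M\geq N|e(x)|\geq\frac N{m_i}|e_i(x)|.$$
Thus $q_i\geq0$, and $q_i$ has the same zeroset as $p_i$ on $U$. This
gives (b).
\end{proof}

We obtain a geometric meaning for strong regularity alone.

\begin{corollary}
A nonempty rational polyhedron $P\subseteq\R^m$ is strongly regular iff
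it is a $\Zed$-retract of a rational polyhedral neighborhood of itself in
$\R^m$.
\end{corollary}

\begin{proof}
In one direction, take $d=1$ and let $Q$ be a large box. Conversely, a
neighborhood of $P$ contains finitely many rational $m$-simplexes
covering $P$. They have index $1$ by Lemma~\ref{lem:index}(i), so
$P=P^{[1]}$ by Lemma~\ref{lem:layers}(ii).
\end{proof}

\begin{lemma}\label{lem:push}
Let $S$ be a rational simplex of index $d$, and let $R\subseteq\R^m$ be a
nonempty rational polyhedron with $R=R^{[d]}$. For every $\epsilon>0$
there is $\delta>0$ with the following property. If
$\theta\colon S\to\R^m$ is a $\Zed$-map whose values lie within $\delta$
of $R$, then there is a $\Zed$-map $\eta\colon S\to R$ such that
$\|\eta-\theta\|\leq\epsilon$, and $\eta(x)=\theta(x)$ whenever
$\theta(x)\in R$.
\end{lemma}

\begin{proof}
Let $B$ be a rational box having $R$ in its interior. Every rational
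point of $B\times\{1/d\}$ has denominator divisible by $d$. If $\ind(T)$
divides $d$, then so does $\ind(T\times\{1/d\})$, by
Lemma~\ref{lem:index}(i). Hence Theorem~\ref{thm:nbhd} provides a
$\Zed$-map $\rho$ retracting a neighborhood of $R\times\{1/d\}$ in
$B\times\{1/d\}$ onto $R\times\{1/d\}$. Choose $\delta$ so small that,
for all $y$ within $\delta$ of $R$, the point $\rho(y,1/d)$ is defined
and lies within $\epsilon$ of $(y,1/d)$. The constant $1/d$ is a
$\Zed$-map on $S$. So the equation
$(\eta(x),1/d)=\rho(\theta(x),1/d)$ defines the required $\Zed$-map.
\end{proof}

\section{Approximation and extension of $\Zed$-maps}\label{sec:extension}

Throughout this section $A\subseteq Q\subseteq\R^n$ and $P\subseteq\R^m$
are arbitrary rational polyhedra, and $\nabla$ is any rational
triangulation of $Q$. For $S\in\nabla$ we define, by descending induction
on $\dim S$,
\begin{equation}\label{eq:carrier}
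P_S=\Big(P\cap\bigcap\{P_T\mid T\in\nabla,\ T\supsetneq S\}\Big)^{[\ind(S)]}.
\end{equation}
It follows that
\begin{equation}\label{eq:monotone}
P_S=(P_S)^{[\ind(S)]},\qquad\text{and}\qquad
P_S\subseteq P_T\ \text{ whenever } S\subseteq T.
\end{equation}
By Lemma~\ref{lem:layers}(i), each $P_S$ is the support of a subcomplex
of any given rational triangulation of $P$. This subcomplex is computed
from the indices of the simplexes of the two triangulations.

\begin{definition}
A continuous map $\gamma\colon Q\to P$ is {\it carried} if
$\gamma(S)\subseteq P_S$ for all $S\in\nabla$. A carried map is
{\it admissible} if, for every $S\in\nabla$ and every rational point $x$
in the relative interior of $S$, the connected component of $P_S$
containing $\gamma(x)$ has a rational point whose denominator divides
$\den(x)$.
\end{definition}

The last requirement concerns only finitely many points $x$. Indeed,
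$\ind(S)$ divides $\den(x)$, so by \eqref{eq:monotone} and
Lemma~\ref{lem:index}(ii) the requirement holds automatically once
$\den(x)$ exceeds a bound depending on $P$ and $\nabla$.

\begin{lemma}\label{lem:necessary}
Every continuous map $\gamma\colon Q\to P$ that decreases denominators is
admissible.
\end{lemma}

\begin{proof}
Suppose $\gamma(T)\subseteq P_T$ for all $T\supsetneq S$. Then $\gamma$
sends $S$ into the polyhedron in parentheses in \eqref{eq:carrier}, so
$\gamma(S)\subseteq P_S$ by Lemma~\ref{lem:layers}(ii). By descending
induction, $\gamma$ is carried. For admissibility, the point $\gamma(x)$
itself will do.
\end{proof}

\begin{proposition}\label{prop:main}
For every $\epsilon>0$ there is an integer $L$ with the following
property. Suppose $\gamma\colon Q\to P$ is carried, is a $\Zed$-map on
$A$, and satisfies $\gamma(x)\in\den(x)^{-1}\Zed^m$ for all rational
$x\in Q$ with $\den(x)\leq L$. Then there is a $\Zed$-map
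$\eta\colon Q\to P$ with $\eta=\gamma$ on $A$ and
$\|\eta-\gamma\|\leq\epsilon$.
\end{proposition}

\begin{proof}
We may assume that $Q$ and all $P_S$ are nonempty. Let $k=\dim Q$ and
$\epsilon_k=\epsilon$. For $j=k,k-1,\ldots,0$ choose
$0<\epsilon_{j-1}\leq\epsilon_j/4$ so small that, for every $j$-simplex
$S\in\nabla$, Lemma~\ref{lem:push} holds for $S$, $R=P_S$ and
$\epsilon_j/2$ with $\delta=2\epsilon_{j-1}$. That lemma applies by
\eqref{eq:monotone}. Fix an integer $L\geq1/\epsilon_{-1}$.

Let $A_j$ be the union of $A$ and the $j$-skeleton of $\nabla$, with
$A_{-1}=A$. Starting from the restriction $\eta_{-1}$ of $\gamma$ to $A$,
we construct $\Zed$-maps $\eta_j\colon A_j\to P$, each extending the
previous one, such that
\begin{equation}\label{eq:induction}
\|\eta_j-\gamma\|\leq\epsilon_j\ \text{ on }A_j,\qquad
\eta_j(T\cap A_j)\subseteq P_T\ \text{ for all }T\in\nabla.
\end{equation}
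Then $\eta=\eta_k$ will be the required map.

Suppose $\eta_{j-1}$ is given. Let $S\in\nabla$ be a $j$-simplex, and put
$B=S\cap A_{j-1}$. Choose a regular triangulation $\Sigma$ of $S$ in
which $B$ is a union of simplexes, with $\eta_{j-1}$ linear on each of
them. Take $\Sigma$ so fine that $\gamma$ varies by at most
$\epsilon_{j-1}$ on each of its simplexes. For a vertex $v$ of $\Sigma$,
let $\theta(v)=\eta_{j-1}(v)$ if $v\in B$. Otherwise let $\theta(v)$ be a
point of $\den(v)^{-1}\Zed^m$ nearest to $\gamma(v)$. In the latter case
$\theta(v)=\gamma(v)$ if $\den(v)\leq L$, and
$\|\theta(v)-\gamma(v)\|\leq1/L$ if $\den(v)>L$. So in all cases
$\|\theta(v)-\gamma(v)\|\leq\epsilon_{j-1}$.

By Proposition~\ref{prop:standard}(b), $\theta$ extends linearly to a
$\Zed$-map $S\to\R^m$. It agrees with $\eta_{j-1}$ on $B$, and
$\|\theta-\gamma\|\leq2\epsilon_{j-1}$ on $S$. Since
$\gamma(S)\subseteq P_S$ and $\theta(B)\subseteq P_S$,
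Lemma~\ref{lem:push} yields a $\Zed$-map $\eta_S\colon S\to P_S$ that
agrees with $\eta_{j-1}$ on $B$ and satisfies
$$\|\eta_S-\gamma\|\leq\epsilon_j/2+2\epsilon_{j-1}\leq\epsilon_j.$$
Distinct $j$-simplexes of $\nabla$ meet only within $A_{j-1}$. So the
maps $\eta_S$ and $\eta_{j-1}$ together define a $\Zed$-map $\eta_j$ on
$A_j$. For $T\in\nabla$, the set $T\cap A_j$ is the union of
$T\cap A_{j-1}$ and the $j$-faces of $T$. Hence \eqref{eq:induction}
follows from \eqref{eq:monotone}.
\end{proof}

\begin{theorem}\label{thm:approx}
Let $\gamma\colon Q\to P$ be a continuous map which is a $\Zed$-map on
$A$. Then $\gamma$ is a uniform limit of $\Zed$-maps $Q\to P$ agreeing
with $\gamma$ on $A$ iff $\gamma$ decreases denominators.
\end{theorem}

\begin{proof}
Necessity holds because each set $l^{-1}\Zed^m$ is closed. Sufficiency
follows from Lemma~\ref{lem:necessary} and Proposition~\ref{prop:main}.
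\end{proof}

\begin{theorem}\label{thm:extension}
For a $\Zed$-map $\zeta\colon A\to P$ the following conditions are
equivalent:
\begin{itemize}
\item[(i)] $\zeta$ extends to a $\Zed$-map $Q\to P$.
\item[(ii)] $\zeta$ extends to a continuous map $Q\to P$ that decreases
denominators.
\item[(iii)] $\zeta$ extends to an admissible map $Q\to P$.
\end{itemize}
Moreover, every admissible extension of $\zeta$ is homotopic, relative to
$A$, to a $\Zed$-map.
\end{theorem}

\begin{proof}
In view of Lemma~\ref{lem:necessary}, only the last statement needs a
proof. Let $\gamma$ be an admissible extension. Since $P$ is a
topological retract of a neighborhood in $\R^m$, there is $\epsilon>0$
such that any two $\epsilon$-close maps into $P$ are homotopic relative
to the set where they agree. Let $L$ be given by
Proposition~\ref{prop:main}, and let $X$ be the finite set of rational
points of $Q\setminus A$ of denominator at most $L$. Choose $r>0$ so that
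the closed balls of radius $r$ about the points $x\in X$ are pairwise
disjoint, miss $A$, and meet only those simplexes of $\nabla$ that
contain their center.

Fix $x\in X$, lying in the relative interior of $S\in\nabla$. By
admissibility there is a path $\omega\colon[0,1]\to P_S$ from $\gamma(x)$
to a point of $\den(x)^{-1}\Zed^m$. For $y\in Q$ with
$t=\|y-x\|/r\leq1$, set
$$\gamma'(y)=\begin{cases}
\omega(1-2t)&\text{if }t\leq1/2,\\
\gamma\big(x+(2t-1)(y-x)\big)&\text{if }t\geq1/2.
\end{cases}$$
Do this for each $x\in X$, and let $\gamma'=\gamma$ outside the balls.
Then $\gamma'$ is continuous. If $y$ as above lies in $T\in\nabla$, then
$x\in T$. Hence $\conv(x,y)\subseteq T$ and $P_S\subseteq P_T$, which
shows that $\gamma'$ is carried. Further, $\gamma'$ is homotopic to
$\gamma$ relative to $A$: first shrink each $\omega$ to its initial
point, and then slide $x+(2t-1)^+(y-x)$ to $y$ along $\conv(x,y)$.

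By construction, $\gamma'$ satisfies the hypotheses of
Proposition~\ref{prop:main}. The resulting $\Zed$-map is homotopic to
$\gamma'$ relative to $A$, by the choice of $\epsilon$.
\end{proof}

Taking $A=P$ and letting $\zeta$ be the identity, we obtain:

\begin{corollary}\label{cor:retract}
For any rational polyhedra $P\subseteq Q$ the following conditions are
equivalent:
\begin{itemize}
\item[(i)] The restriction homomorphism $\McN(Q)\to\McN(P)$ has a right
inverse.
\item[(ii)] $P$ is a $\Zed$-retract of $Q$.
\item[(iii)] Some continuous retraction $Q\to P$ decreases denominators.
\item[(iv)] Some continuous retraction $Q\to P$ is admissible.
\end{itemize}
\end{corollary}

\begin{corollary}\label{cor:topological}
Let $P$ be connected and strongly regular, and let it contain an integer
point. Then every continuous map $Q\to P$ which is a $\Zed$-map on $A$ is
homotopic, relative to $A$, to a $\Zed$-map.
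\end{corollary}

\begin{proof}
Here $P^{[d]}=P$ for all $d$, so $P_S=P$ for all $S\in\nabla$. Hence
every continuous map $Q\to P$ is admissible.
\end{proof}

\begin{remark}
A contractible polyhedron $P\subseteq[0,1]^n$ is a topological retract of
the cube. So the sufficiency in Theorem~\ref{thm:known} is the case
$Q=[0,1]^n$, $A=P$ of Corollary~\ref{cor:topological}. For real-valued
maps and $A=\emptyset$, Theorem~\ref{thm:approx} is a known theorem of
Stone--Weierstrass type; see \cite{ams}. The difficulty here is to keep
the values inside $P$.
\end{remark}

\section{Projective unital $\ell$-groups of arbitrary cardinality}
\label{sec:projective}

We recall some consequences of the equivalence with MV-algebras
\cite{mun86}. Unital $\ell$-groups have coproducts and direct limits.
Each of them is a direct limit of finitely presented ones, and a
homomorphism from a finitely presented object into a direct limit factors
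through one of the terms. The {\it free} objects $\McN_I$ are the
coproducts of copies of $\McN_1$. The elements of $\McN_I$ are the
functions on $[0,1]^I$ which are $\Zed$-maps of finitely many
coordinates. The projectives are the retracts of the free objects.

We identify the maximal spectrum $\maxspec(G)$ with the compact Hausdorff
space of homomorphisms $G\to(\R,1)$, under pointwise convergence. It
turns direct limits into inverse limits. If $G$ is a unital
$\ell$-subgroup of $C(X)$ separating the points of a compact space $X$,
then $\maxspec(G)=X$ via evaluations; see \cite{ams}. We also need the
following continuity property \cite[Ch.~I, \S5]{marseg}. Let $X$ be the
limit of an inverse system of compact Hausdorff spaces $X_i$, and let $P$
be a polyhedron. Then every continuous map $X\to P$ factors through some
$X_i$ up to homotopy. Also, two maps $X_i\to P$ that become homotopic on
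$X$ become homotopic on some $X_j$.

Consider the following conditions on a unital $\ell$-group $(G,u)$:
\begin{itemize}
\item[(A)] $G$ is a retract of a coproduct of finitely presented unital
$\ell$-groups.
\item[(B)] For no minimal prime ideal $\mathfrak p$ is the unit of
$G/\mathfrak p$ divisible by an integer $k\geq2$.
\item[(C)] $G$ has a maximal ideal of rank $1$, that is, a homomorphism
onto $(\Zed,1)$.
\item[(D)] $\maxspec(G)$ is contractible.
\item[(D$'$)] $\maxspec(G)$ has {\it trivial shape}: every continuous map
from it into a polyhedron is null-homotopic.
\end{itemize}
Evidently (D) implies (D$'$).

\begin{lemma}\label{lem:quasi}
Condition {\rm(B)} holds iff, for all $k\geq2$ and all $g,h\in G$ with
$h\geq0$,
\begin{equation}\label{eq:quasi}
h\wedge|kg-u|=0\quad\text{implies}\quad h=0.
\end{equation}
It holds in every $\McN_I$, and is preserved by unital $\ell$-subgroups
and by direct limits.
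\end{lemma}

\begin{proof}
The minimal primes have zero intersection, and each element $a$ of a
minimal prime $\mathfrak p$ satisfies $h\wedge|a|=0$ for some
$0\leq h\notin\mathfrak p$; see \cite[\S3.4]{bkw}. So if $kg-u$ lies in a
minimal prime, \eqref{eq:quasi} fails. Conversely, if $h>0$ and
$h\wedge|kg-u|=0$, then any minimal prime omitting $h$ contains $kg-u$.

A failure of \eqref{eq:quasi} in $\McN_I$ would give a $\Zed$-map equal
to $1/k$ on a nonempty open subset of some cube $[0,1]^n$. This is
impossible, since such a set has points of denominator prime to $k$. The
preservation properties are clear from the form of \eqref{eq:quasi}.
\end{proof}

Implications of this kind occur in Je\v r\'abek's work on admissible
rules \cite{jer}, which Cabrer related to strong regularity in
\cite{cab15}. In the next theorem, the passage from (ii) to (i) is the
usual argument behind Lazard's theorem on flat modules. The role of
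trivial shape has a parallel in Thiel's work on inductive limits of
projective $C^*$-algebras \cite{thi}.

\begin{theorem}\label{thm:flat}
For every unital $\ell$-group $G$ the following conditions are
equivalent:
\begin{itemize}
\item[(i)] $G$ is a direct limit of unital $\ell$-groups of the form
$\McN_n$.
\item[(ii)] Every homomorphism from a finitely presented unital
$\ell$-group into $G$ factors through some $\McN_n$.
\item[(iii)] $G$ satisfies {\rm(B)}, {\rm(C)} and {\rm(D$'$)}.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii). Condition (B) follows from Lemma~\ref{lem:quasi}.
The set of homomorphisms $G\to\Zed$ is an inverse limit of nonempty
finite sets $\{0,1\}^n$, whence (C). Since $\maxspec(G)$ is an inverse
limit of cubes, (D$'$) follows from the continuity property.

(iii)$\Rightarrow$(ii). Let $\phi\colon\McN(P)\to G$ be a homomorphism,
and let $\Delta$ be a regular triangulation of $P$. Replacing $\Delta$ by
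a subcomplex, we may assume that $\phi$ does not factor through
restriction to the support of any proper subcomplex.

\smallskip
\noindent{\it Claim.} $P$ is strongly regular.

\smallskip
Suppose some maximal simplex $T\in\Delta$ has index $k\geq2$. Let
$v_1,\ldots,v_s$ be its vertices and $h_1,\ldots,h_s$ their hats, and put
$$h=h_1\wedge\cdots\wedge h_s,\qquad
g=\sum_{i=1}^s\frac{\den(v_i)}k\,h_i\in\McN(P).$$
The zeroset of $h$ is the support $P'$ of $\Delta\setminus\{T\}$, and
$kg=1$ on $T$. So $h\wedge|kg-1|=0$, and $\phi(h)=0$ by
\eqref{eq:quasi}. By Proposition~\ref{prop:standard}(d)--(e), $\phi$
factors through $\McN(P')$. This contradiction proves the claim.

\smallskip
Now write $G$ as a direct limit of groups $\McN(Q_i)$, with each $Q_i$ a
rational polyhedron in a cube. Then $\phi$ factors through some
$\McN(Q_i)$, by way of a $\Zed$-map $\zeta\colon Q_i\to P$. By (D$'$) and
the continuity property we may assume, after increasing $i$, that $\zeta$
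is null-homotopic. By the homotopy extension property, $\zeta$ extends to
a continuous map $\gamma$ from the cube $[0,1]^n\supseteq Q_i$ into $P$.

By (C) there is a homomorphism $\McN(Q_i)\to\Zed$, so $Q_i$ has an
integer point. Hence so does the component of $P$ containing the range of
$\gamma$. Corollary~\ref{cor:topological}, applied to this component,
extends $\zeta$ to a $\Zed$-map $[0,1]^n\to P$. Thus $\phi$ factors as
$\McN(P)\to\McN_n\to\McN(Q_i)\to G$.

(ii)$\Rightarrow$(i). The homomorphisms from finitely presented objects
into $G$ form a filtered category with colimit $G$. By (ii), those whose
domain is some $\McN_n$ form a cofinal full subcategory. This subcategory
is therefore filtered, with the same colimit. Finally, every filtered
colimit is a direct limit of objects of the same diagram
\cite[Theorem~1.5]{adaros}.
\end{proof}

\begin{theorem}\label{thm:projective}
A unital $\ell$-group is projective iff it satisfies {\rm(A)}, {\rm(B)},
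{\rm(C)} and {\rm(D)}. Condition {\rm(D)} may be replaced by
{\rm(D$'$)}.
\end{theorem}

\begin{proof}
Let $G$ be a retract of $\McN_I$. Then (A) is clear, and (B) and (C) are
inherited from $\McN_I$. The space $\maxspec(G)$ is a retract of the
contractible space $[0,1]^I$, so (D) holds.

Conversely, assume (A), (B), (C) and (D$'$). Let
$\pi\colon\coprod_jF_j\to G$ have a right inverse, with each $F_j$
finitely presented. By Theorem~\ref{thm:flat}, each of the induced
homomorphisms $F_j\to G$ factors through some $\McN_{n(j)}$. Hence $\pi$
factors through the free object $\coprod_j\McN_{n(j)}$, and so does the
identity of $G$.
\end{proof}

For $\ell$-groups without unit, the Baker--Beynon theorem shows that the
analogue of (A) is equivalent to projectivity. Thus (B), (C) and (D) are
exactly the obstructions created by the unit. We do not give an intrinsic
description of (A). One might hope to replace it by a condition on the
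prime ideals and their quotients, but this is impossible already for
countable groups.

\begin{theorem}\label{thm:nonspectral}
There is a countable unital $\ell$-group $H$ which is not projective,
together with a homeomorphism $\mathfrak p\mapsto\mathfrak p'$ of the
prime spectrum of $H$ onto that of $\McN_1$, such that
$H/\mathfrak p\cong\McN_1/\mathfrak p'$ for all $\mathfrak p$.
\end{theorem}

\begin{proof}
Define $w\colon[0,1]\to\R$ by $w(0)=0$, $w(1/k)=1/k$ for odd $k$, and
$w(1/k)=3/k$ for even $k$, with $w$ linear on each regular segment
$[1/(k+1),1/k]$. Then $w$ is continuous, is positive on $(0,1]$, and is a
$\Zed$-map on each $[1/k,1]$. It has a local maximum at $1/k$ for every
even $k$.

Let $H$ consist of all functions on $[0,1]$ that are $\Zed$-maps on each
$[1/k,1]$ and agree near $0$ with $a+bw$ for some $a,b\in\Zed$. Near $0$,
the sign of $a+bw$ is the lexicographic sign of $(a,b)$. So $H$ is a
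countable unital $\ell$-subgroup of $C([0,1])$. It separates points,
whence $\maxspec(H)=[0,1]$. The same definition, with the identity
function $\xi$ in place of $w$, gives $\McN_1$.

For large odd $k$, exchanging $a+bw$ and $a+b\xi$ on $[0,1/k]$ turns an
element of either group into an element of the other with the same
zeroset. So in both groups the zerosets are the rational polyhedra in
$[0,1]$. Proposition~\ref{prop:standard}(e) holds in $H$ as well, as one
checks separately near $0$ and on $[1/k,1]$. Therefore, in both groups,
the prime ideals correspond via zerosets to the prime filters of the
lattice of rational polyhedra in $[0,1]$. This gives the homeomorphism.

The members of a prime filter have a common point $x$. By primeness, the
filter contains every rational polyhedral neighborhood of $x$. Hence
membership of a function in the corresponding prime ideal depends only on
the germ of its zeroset at $x$. The groups of germs at $x$ of $H$ and
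$\McN_1$ coincide if $x>0$, and are isomorphic via $a+bw\mapsto a+b\xi$
if $x=0$. In both cases germs of zerosets are preserved. Thus
$H/\mathfrak p\cong\McN_1/\mathfrak p'$.

Suppose $H$ is projective, and let $\sigma\colon H\to\McN_I$ have a left
inverse. Passing to maximal spectra, we get a continuous surjection
$r\colon[0,1]^I\to[0,1]$ with $\sigma(w)=w\circ r$. So $3/k$ is a local
maximum value of $\sigma(w)$ for every even $k$. On the other hand,
$\sigma(w)$ depends on finitely many coordinates, and is linear on the
simplexes of a triangulation of the corresponding cube. It is constant on
the smallest simplex containing any given local maximum point. Hence it
has only finitely many local maximum values, a contradiction.
\end{proof}

\section{Most general unifiers}\label{sec:unification}

We use the geometric form of unification in \L ukasiewicz logic given in
\cite{marspa}; see also \cite[\S3]{abbspa}. A {\it problem} is a rational
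polyhedron $P\subseteq[0,1]^m$. A {\it unifier} is a $\Zed$-map
$\mu\colon[0,1]^n\to P$, for arbitrary $n$. It is {\it more general} than
a unifier $\tau$ if $\tau=\mu\circ\alpha$ for some $\Zed$-map $\alpha$
between cubes. Unifiers exist iff $P$ has an integer point. In that case
the problem is {\it nullary} if some unifier lies below no maximal one.
Otherwise it is {\it unitary}, {\it finitary} or {\it infinitary},
according as the number of inequivalent maximal unifiers is one, finite
and greater than one, or infinite.

\begin{theorem}\label{thm:unification}
Let $P$ be a problem having a unifier, and let $R_1,\ldots,R_k$ be the
connected components of $P^{[1]}$ that contain an integer point.
\begin{itemize}
\item[(I)] If every $R_i$ is contractible, then there are exactly $k$
maximal unifiers up to equivalence, and every unifier lies below one of
them.
\item[(II)] If some $R_i$ is not contractible, then the problem is
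nullary.
\end{itemize}
In particular, no problem is infinitary.
\end{theorem}

\begin{proof}
A cube is a union of simplexes of index $1$. So by
Lemma~\ref{lem:layers}(ii) the range of a unifier lies in exactly one
$R_i$. Unifiers into different components are incomparable. Fix $R=R_i$
and an integer point $o\in R$. Then $R$ satisfies the hypotheses of
Corollary~\ref{cor:topological}.

The unifiers into $R$ form a nonempty directed set. Indeed, after adding
dummy variables, any two of them have the same domain $[0,1]^n$, and
together they define a $\Zed$-map $[0,1]^n\times\{0,1\}\to R$. Since both
are null-homotopic and $R$ is connected, this map extends continuously to
$[0,1]^{n+1}$. By Corollary~\ref{cor:topological} it extends to a
unifier, which is more general than both. A maximal element of a directed
set is a greatest element. So it remains to prove that there is a
greatest unifier into $R$ iff $R$ is contractible.

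If $R$ is contractible, Corollary~\ref{cor:topological} gives a
$\Zed$-map $\rho$ retracting $[0,1]^m$ onto $R$. Then
$\tau=\rho\circ\tau$ for every unifier $\tau$ into $R$, so $\rho$ is
greatest.

Conversely, let $\mu\colon C\to R$ be a greatest unifier, where $C$ is a
cube. Let $F$ be the compact polyhedron $\mu^{-1}(o)$, and let $\Omega$
be the space of loops in $R$ based at $o$. Define
$j\colon F\times F\to\Omega$ by
$$j(a,b)(t)=\mu\big((1-t)a+tb\big).$$

\noindent{\it Claim.} Every continuous map from a compact polyhedron $K$
into $\Omega$ factors through $j$ up to homotopy.

\smallskip
We may take $K$ to be a rational polyhedron in some $[0,1]^n$. The given
map amounts to a map $K\times[0,1]\to R$ which equals $o$ on
$A=K\times\{0,1\}$. Extend it by $o$ to $[0,1]^n\times\{0\}$, and then to
$[0,1]^{n+1}$ by the homotopy extension property. By
Corollary~\ref{cor:topological}, the result is homotopic relative to $A$
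to a unifier. This unifier has the form $\mu\circ\alpha$, and
$\alpha(A)\subseteq F$. Since $C$ is convex, on $K\times[0,1]$ the map
$\alpha$ is homotopic relative to $A$ to
$(x,t)\mapsto(1-t)\alpha(x,0)+t\alpha(x,1)$. The claim follows.

\smallskip
Every singular homology class of $\Omega$ is the image of a class of some
compact polyhedron. So, for every field $\mathbb F$, the map $j$ is
surjective on homology, and $\bigoplus_qH_q(\Omega;\mathbb F)$ is
finite-dimensional. Taking $q=0$ shows that $\pi_1(R)$ is finite. Hence
the universal cover $\tilde R$ is a compact polyhedron, and its loop
space $\tilde\Omega$ is a path component of $\Omega$.

We conclude by a classical argument of Serre \cite{ser}. Let $a$ and $b$
be the largest integers with $H_a(\tilde R;\mathbb F)\neq0$ and
$H_b(\tilde\Omega;\mathbb F)\neq0$. In the homology spectral sequence of
the path fibration over $\tilde R$, the term
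$$E^2_{a,b}=H_a(\tilde R;\mathbb F)\otimes H_b(\tilde\Omega;\mathbb F)\neq0$$
neither receives nor supports a nonzero differential. The path space is
contractible, so $a=b=0$. Thus the simply connected compact polyhedron
$\tilde R$ is acyclic over every field, and hence contractible. Comparing
Euler characteristics, $1=\chi(\tilde R)=|\pi_1(R)|\,\chi(R)$. Therefore
$\pi_1(R)$ is trivial, and $R=\tilde R$ is contractible.
\end{proof}

The nullary problem of \cite{marspa} is the case where $P$ is the
boundary of the unit square.

\begin{corollary}
No algorithm decides whether a unification problem in \L ukasiewicz logic
has a most general unifier.
\end{corollary}

\begin{proof}
Realize a nonempty finite simplicial complex as a polyhedron $P$ whose
vertices are the standard basis vectors of $\R^m$. A formula defining $P$
can be computed from the complex. Every simplex has an integer vertex, so
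$P=P^{[1]}$ and each component has an integer point. By
Theorem~\ref{thm:unification}, there is a most general unifier iff $P$ is
contractible. Contractibility of finite complexes is undecidable, as a
consequence of Novikov's work; see \cite[Appendix~A]{tan}.
\end{proof}

\end{document}
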